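\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\w}{w}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{Bar codes and Jordan cells of closed one forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of bar codes and Jordan cells from angle valued maps to continuous closed one forms of any degree of irrationality on compact ANRs. On a polyhedron we show that the bar codes are the limit, per unit volume, of the ordinary bar codes of large boxes in an abelian covering. The Jordan cells appear in this limit as closed bar codes of unbounded length, whose total length is the Alexander norm. We calculate the mean Betti numbers of the levels, prove Poincar\'e duality on closed orientable topological manifolds, and prove continuity across cohomology classes, with the optimal H\"older exponent $1/2$ for simplicial forms. The main tool is an exact form of Minkowski's second theorem for Laurent polynomials in several variables.
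\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homology of the levels of a tame angle valued map $X\to S^1$, over a field $\kappa$, is described by finitely many \emph{bar codes} (closed, open or mixed intervals) and \emph{Jordan cells} \cite{CSM09,BD13}. The main theorem of Burghelea and Haller \cite[Corollary 2.8]{BH12} states that the Jordan cells and the numbers $\sharp\B^c_r+\sharp\B^o_{r-1}$, which count closed $r$-bar codes and open $(r-1)$-bar codes, are homotopy invariants. Stability and Poincar\'e duality were added in \cite{BH17}, and continuous maps are treated in \cite{Bu17}. These results concern closed one forms whose group of periods is cyclic.

Here we treat all closed one forms. When the periods are dense in $\R$, the levels are not compact and there is no graph representation to decompose. Nevertheless we prove the following; the precise statements are in section~\ref{S:res}.
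\begin{enumerate}[1.]
\item The normalized bar codes of large boxes in the covering concentrate on a discrete set of lengths, with \emph{integer} multiplicities. The length which escapes to infinity is carried by closed bar codes. It is a homotopy invariant, equal to the total width of the Jordan cells (Theorem~\ref{T:lim}).
\item The bar codes and Jordan cells give the mean Betti numbers of every level of a simplicial form with dense periods (Theorem~\ref{T:lev}).
\item Poincar\'e duality holds with no hypothesis on the form or on its cohomology class (Theorem~\ref{T:PD}).
\item The bar codes remain continuous when the cohomology class varies. For simplicial forms they are H\"older continuous with exponent $1/2$, and with no larger exponent (Theorem~\ref{T:stab} and Proposition~\ref{P:ex}).
\end{enumerate}

For dense periods the following was known. Usher and Zhang \cite{UZ16} defined the mixed bar codes and proved their stability and duality. Burghelea \cite{Bu18,Bu19,Bu20} proposed configurations which record the closed and open bar codes, and studied their stability within one cohomology class. The duality announced in \cite[Theorem 1.2]{Bu19} is obtained in \cite{Bu20} only with Borel--Moore homology on one side, and the comparison with ordinary homology is left open there. Usher \cite{Us23} defined the lengths of these bar codes by a min--max, as \emph{gaps}, and proved stability. His duality theorem for bar codes assumes doubly orthogonal bases, which he constructs for discrete periods. His comparison with the homology of interlevel sets is also for discrete periods.

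Our definitions are essentially the earlier ones. For closed and open bar codes we use the ranks of a filtration which appears in \cite{Bu18}; this is Usher's min--max, with singular chains in place of the Novikov complex. For mixed bar codes we use the generalized boundary depths of \cite{UZ16}. The contribution of this paper is items 1--4.

One would like to deduce them from a direct sum decomposition, as in \cite{BH12}. Proposition~\ref{P:ex} shows that this is impossible already on a wedge of three circles. Its substitute is Theorem~\ref{T:Mink}, an equality between a sum of successive minima and a height. We keep only the lengths of the bar codes, since their positions modulo a dense group are not stable. We do not consider non-abelian coverings.

Section~\ref{S:res} contains the definitions and the results, and section~\ref{S:alg} the algebra. The proofs are completed in sections~\ref{S:pf} and~\ref{S:PD}. Section~\ref{S:ex} works out the example.

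{\it Acknowledgements:} Several ideas are borrowed. Theorem~\ref{T:Mink} is modelled on Mahler's geometry of numbers in one variable \cite{Ma41}. Computing ranks by F\o lner sets goes back to Elek \cite{El03}, and limits of normalized persistence diagrams were studied for random point sets in \cite{HST18}. Torsion classes are moved to infinity as in \cite{Fa04,Bu19}. The use of Hilbert cube manifolds follows \cite{Bu17}, and the balancing which gives the exponent $1/2$ is as in \cite{AMS90}.

\section{The main results}\label{S:res}

\subsection{Closed one forms and their $r$-invariants}

Throughout, $X$ is a compact ANR and $\tX\to X$ is a principal covering with group $\Gamma=\Z^k$, $k\ge0$. A \emph{lift} is a continuous map $f\colon\tX\to\R$ with
\[
f(\gamma x)=f(x)+\xi(\gamma)
\]
for some homomorphism $\xi\colon\Gamma\to\R$. Every closed one form, smooth or topological, has a primitive of this kind on the covering whose group is its group of periods. In that case $\xi$ is injective. It also has one on the maximal free abelian covering, which does not depend on the form. We allow any $\xi$. A lift is \emph{simplicial} if $X$ is a finite simplicial complex and $f$ is affine on simplices. Homology has coefficients in $\kappa$.

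Put $\Lambda=\kappa[\Gamma]$. For $0\ne p\in\Lambda$ let $p^+$ and $p^-$ be the maximum and minimum of $\xi$ on the support of $p$, and call $\|p\|=p^+-p^-$ the \emph{width} of $p$. Since $\Lambda$ is a domain, $(pq)^\pm=p^\pm+q^\pm$.

The $\Lambda$-module $H_r(\tX)$ is finitely generated. Its rank $N_r$ is the Novikov--Betti number when $\xi$ is injective. For an irreducible $p\in\Lambda$, the torsion of $H_r(\tX)$ localized at $(p)$ is a sum of modules $\Lambda_{(p)}/(p^j)$. The pairs $(p,j)$ which occur, with $p$ taken up to units, are the \emph{Jordan cells} in dimension $r$. The product $\Delta_r$ of the $p^j$ is the $r$-th Alexander polynomial, and
\[
\|\Delta_r\|=\sum_{(p,j)}j\,\|p\|
\]
is the Alexander norm of $\xi$, cf.\ \cite{Mc02}. For an angle valued map these are the Jordan blocks of \cite{BH12}, and $\|\Delta_r\|/2\pi$ is the dimension of the monodromy.

For a singular chain $x$ in $\tX$ let $x^+$ and $x^-$ be the maximum and minimum of $f$ on its support, with $0^\pm=\mp\infty$. For $h\in H_r(\tX)$ and $1\le i\le N_r$ define the \emph{width} and the \emph{successive minima}
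\begin{equation}\label{E:lam}
\begin{aligned}
\|h\|&=\inf\{x^+-y^-\mid x\text{ and }y\text{ represent }h\},\\
\lambda_{r,i}(f)&=\inf\{\ell\mid\text{there are $i$ $\Lambda$-independent classes of width}<\ell\}.
\end{aligned}
\end{equation}
For a submodule $V$ of the $r$-boundaries and $j\ge1$ define
\begin{equation}\label{E:mu}
\begin{aligned}
\dep^\pm V&=\inf\{\pm(y^\pm-(\partial y)^\pm)\mid 0\ne\partial y\in V\},\\
\mu^\pm_{r,j}(f)&=\sup\{\dep^\pm V\mid\rank V=j\},\qquad\sup\emptyset=0.
\end{aligned}
\end{equation}

\begin{definition}
Each $\lambda_{r,i}\le0$ is a \emph{closed $r$-bar code} of length $-\lambda_{r,i}$. Each $\lambda_{r,i}>0$ is an \emph{open $(r-1)$-bar code} of length $\lambda_{r,i}$. Each positive $\mu^+_{r,j}$, resp.\ $\mu^-_{r,j}$, is a \emph{mixed $r$-bar code} of that length and of type $[a,b)$, resp.\ $(a,b]$.
\end{definition}

For tame real or angle valued maps these are the lengths of the usual bar codes. This follows from the description of the latter in terms of sublevel and superlevel sets \cite{CSM09,BH17}.

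\subsection{The results}

The first statement is the form which the theorem of Burghelea and Haller takes here. It follows quickly from the definitions, and its second part is known, cf.\ \cite{Fa04,Bu19}.

\begin{theorem}\label{T:inv}
Let $f$ be any lift.

1. All $\lambda_{r,i}$ and $\mu^\pm_{r,j}$ are finite, $\mu^\pm_{r,j}\to0$ as $j\to\infty$, and
$\sharp\B^c_r(f)+\sharp\B^o_{r-1}(f)=N_r$.

2. If $\xi$ is injective, the classes of width $-\infty$ form exactly the torsion of $H_r(\tX)$.

Thus this count, and the Jordan cells of this module, depend only on the homotopy type of $X$ with its covering.
\end{theorem}

The next theorem ties these invariants to the levels of $f$. Let $X$ be a finite simplicial complex and $Y_0\subset\tX$ a finite subcomplex whose translates cover $\tX$. Put
\[
F_n=\{-n,\dots,n\}^k,\qquad v_n=\sharp F_n,\qquad Y_n=F_nY_0,\qquad f_n=f|_{Y_n}.
\]
Then $f_n$ is a real valued map on a compact polyhedron, and it has ordinary bar codes (the case $k=0$). We write $t_+=\max(t,0)$.

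\begin{theorem}\label{T:lim}
For every lift $f$ and every $L\in\R$, as $n\to\infty$,
\begin{align}
\frac1{v_n}\sum_j(\lambda_{r,j}(f_n)-L)_+&\longrightarrow\sum_i(\lambda_{r,i}(f)-L)_+,\label{E:L1}\\
\frac1{v_n}\sum_j(L-\lambda_{r,j}(f_n))_+&\longrightarrow\sum_i(L-\lambda_{r,i}(f))_++\|\Delta_r\|.\label{E:L2}
\end{align}
For $L>0$, and also for $L=0$ if $f$ is simplicial,
\begin{equation}\label{E:L3}
\frac1{v_n}\sum_j(\mu^\pm_{r,j}(f_n)-L)_+\longrightarrow\sum_j(\mu^\pm_{r,j}(f)-L)_+.
\end{equation}
\end{theorem}

These functions of $L$ are convex, so their derivatives converge wherever the limit is differentiable. This gives the following.

\begin{corollary}
Fix $r$, one of the four types of bar codes, and $L>0$.

1. Suppose $L$ is not the length of a bar code of $f$. Then the number of $r$-bar codes of $f_n$ of this type which are longer than $L$, divided by $v_n$, tends to the corresponding number for $f$.

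2. Suppose $L$ exceeds the lengths of all $r$-bar codes of $f$. Then the total length of those bar codes of $f_n$, divided by $v_n$, tends to $\|\Delta_r\|$ for the closed type and to $0$ for the other types. This limit is a homotopy invariant of $X$, the covering and $\xi$.
\end{corollary}

The formulas for the Betti numbers of levels in \cite[Theorems 2.4 and 2.6]{BH12} have the following counterpart.

\begin{theorem}\label{T:lev}
Let $f$ be simplicial and $\ell\ge0$. Put $b_n(t)=\dim H_r(f_n^{-1}[t,t+\ell])$ and
\[
\beta_r(\ell)=\sum_i(\ell-\lambda_{r,i})_++\sum_i(\lambda_{r+1,i}-\ell)_++\sum_j(\mu^+_{r,j}+\mu^-_{r,j})+\|\Delta_r\|.
\]

1. $v_n^{-1}\int_\R b_n(t)\,dt\to\beta_r(\ell)$.

2. If $\xi(\Gamma)$ is dense and $m_n=\sharp\{\gamma\in F_n\mid0\le\xi(\gamma)\le1\}$, then $b_n(t)/m_n\to\beta_r(\ell)$ for every $t\in\R$.
\end{theorem}

For $\ell=0$ this says that the mean $r$-th Betti number of a level is the total length of the $r$-bar codes plus the total width of the Jordan cells.

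\begin{theorem}\label{T:PD}
Let $X$ be a closed $\kappa$-orientable topological manifold of dimension $d$, and let $f$ be any lift. Then
\[
\lambda_{r,i}(f)=-\lambda_{d-r,\,N_r+1-i}(f),\qquad\mu^\pm_{r,j}(f)=\mu^\mp_{d-1-r,\,j}(f).
\]
In particular, the closed $r$-bar codes of positive length and the open $(d-1-r)$-bar codes have the same lengths.
\end{theorem}

\subsection{Dependence on the form}

The covering is now fixed, but $\xi$ may vary. Part 1 of the next theorem is the familiar stability within one class, cf.\ \cite{UZ16,Bu20,Us23}.

\begin{theorem}\label{T:stab}
1. If $|f-g|\le\varepsilon$ on $\tX$, then corresponding numbers $\lambda_{r,i}$, $\mu^\pm_{r,j}$ of $f$ and $g$ differ by at most $2\varepsilon$.

2. These numbers are continuous on the space of all lifts with the compact open topology.

3. Fix a triangulation of $X$ and a norm $|\cdot|$ on the finite dimensional space of simplicial lifts. On this space the $\mu^\pm_{r,j}$ are Lipschitz, and there is a constant $A$ with
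\[
|\lambda_{r,i}(f)-\lambda_{r,i}(g)|\le A\,\bigl(|f-g|\cdot\max(|f|,|g|)\bigr)^{1/2}.
\]
\end{theorem}

\begin{proposition}\label{P:ex}
Let $X$ be a wedge of three circles and $\Gamma=H_1(X;\Z)$.

1. Near some nonzero simplicial lift, $\lambda_{1,1}$ is not H\"older continuous with any exponent larger than $1/2$.

2. There is a simplicial lift, with $\xi$ injective, for which $\lambda_{1,1}=\lambda_{1,2}$ is neither the width of a homology class nor a difference of critical values.
\end{proposition}

\section{Gauged modules}\label{S:alg}

\subsection{Definitions}

A \emph{gauged module} is a free $\Lambda$-module $C$ with a basis $(e_i)$ and arbitrary real numbers $e_i^+,e_i^-$. These numbers and $\xi$ form the \emph{gauge}. For $x=\sum p_ie_i$ put
\[
x^+=\max(p_i^++e_i^+),\qquad x^-=\min(p_i^-+e_i^-),\qquad\|x\|=x^+-x^-.
\]
Then $(px)^\pm=p^\pm+x^\pm$. For submodules $N\subset M\subset C$, formula \eqref{E:lam} with $x,y\in M$ defines widths in $M/N$ and numbers $\lambda_i(M/N)$. We denote the sum of these numbers by $\w(M/N)$.

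A linear map $\partial$ is \emph{gauged} if $(\partial y)^+\le y^+$ and $(\partial y)^-\ge y^-$. Formula \eqref{E:mu} then defines $\mu_j^\pm(\partial)$. So a nonnegatively graded complex of gauged modules and gauged maps has invariants $\lambda_{r,i}$ and $\mu^\pm_{r,j}$. The basic example is the singular complex $S(f)$ of $\tX$. Replacing $(\xi,e^+,e^-)$ by $(-\xi,-e^-,-e^+)$ preserves widths and exchanges $\mu^+$ with $\mu^-$, so we shall often treat only one sign.

A $\Lambda$-linear chain map $\varphi$ is an \emph{$\varepsilon$-equivalence} if the following holds for each sign separately. There are a $\Lambda$-linear homotopy inverse $\psi$, and $\Lambda$-linear homotopies from $\psi\varphi$ and $\varphi\psi$ to the identities, such that $\varphi$ and $\psi$ raise $x^+$ (resp.\ lower $x^-$) by at most $\varepsilon$, and the homotopies by at most $2\varepsilon$.

\begin{lemma}\label{L:eq}
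\textup{(a)} An $\varepsilon$-equivalence changes each $\lambda_{r,i}$ and $\mu^\pm_{r,j}$ by at most $2\varepsilon$.

\textup{(b)} A gauged chain map which is a quasi-isomorphism on all subcomplexes $\{x^+\le a\}$ and $\{x^-\ge b\}$ is a $0$-equivalence.
\end{lemma}

\begin{proof}
(a) The two homotopy inverses induce the same map in homology. So $\varphi_*$ and its inverse raise widths by at most $2\varepsilon$, which settles $\lambda_{r,i}$.

Let $\dep^+V=\delta>2\varepsilon$ and $\psi\varphi-1=\partial K+K\partial$. If $0\ne x\in V$ and $\partial y=\varphi x$, then $x=\partial(\psi y-Kx)$. As $(Kx)^+<x^++\delta$, we get $(\psi y)^+\ge x^++\delta$. Hence $y\neq0$, so $\varphi$ is injective on $V$, and $y^+\ge(\varphi x)^++\delta-2\varepsilon$. Thus $\varphi V$ has the same rank as $V$, and depth at least $\delta-2\varepsilon$. The same argument applies to $\psi$.

(b) All subcomplexes $\{x^+\le a\}$ of the mapping cone are acyclic. By induction on the degree, choose for each basis element $e$ an element $se$ with $\partial se=e-s\partial e$ and $(se)^+\le e^+$, and extend linearly. The components of the contraction $s$ give $\psi$ and the homotopies.
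\end{proof}

\subsection{Heights}

In the rest of this section gauged modules have finite rank, and $\K$ is the fraction field of $\Lambda$. We gauge exterior and tensor products by adding the numbers $e_i^\pm$, and the dual $C^*$ by $(e_i^*)^\pm=-e_i^\pm$. Then $(x\otimes y)^\pm=x^\pm+y^\pm$ and
\begin{equation}\label{E:sub}
(x\wedge y)^+\le x^++y^+,\qquad\langle x,x'\rangle^+\le x^++x'^+,
\end{equation}
with the reverse inequalities for the sign $-$.

Let $M\subset C$ have rank $\rho$. Its \emph{saturation} is $\bar M=C\cap\K M$. Let $u_M\in\bigwedge^\rho C$ be a vector with coprime coefficients which spans the line $\bigwedge^\rho\K M$. Since $\Lambda$ is factorial, $u_M$ is unique up to a monomial. Every $x_1\wedge\dots\wedge x_\rho$ with $x_i\in M$ equals $pu_M$ for some $p\in\Lambda$. Let $\Delta(M)$ be the greatest common divisor of these $p$, and define the \emph{height}
\[
\hgt M=\|u_M\|=\hgt\bar M.
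\]
In particular $\hgt0=0$ and $\hgt C=\sum\|e_i\|$. Up to sign, the Pl\"ucker coordinates of the annihilator $M^\perp\subset C^*$ are those of $M$ at the complementary indices. Hence
\begin{equation}\label{E:perp}
\hgt M^\perp=\hgt M-\hgt C.
\end{equation}

If $B\subset Z\subset C$ are the $r$-boundaries and $r$-cycles of a finite complex computing $H_*(\tX)$, then $C/B$ and $Z/B$ have the same torsion. The Smith normal form over each $\Lambda_{(p)}$ therefore gives $\Delta(B)=\Delta_r$, up to a unit.

\begin{lemma}\label{L:Had}
Let $N\subset M\subset C$.
\begin{enumerate}[\upshape(a)]
\item $\w(M/N)\ge\hgt M-\hgt N$. In particular, all $\lambda_i(M/N)$ are finite.
\item $\w(M)\ge\hgt M+\|\Delta(M)\|$.
\item If $M$ is saturated, then $\lambda_i(M/N)=\lambda_i(M/\bar N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i\equiv y_i$ mod $N$, $1\le i\le q$, represent a maximal independent family in $M/N$. Choosing the classes one after another, we can make $x_i^+-y_i^-$ approach $\lambda_i(M/N)$ for all $i$ at once. We have
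\[
u_N\wedge x_1\wedge\dots\wedge x_q=u_N\wedge y_1\wedge\dots\wedge y_q=pu_M,\qquad0\ne p\in\Lambda.
\]
By \eqref{E:sub}, $\|p\|+\hgt M\le\hgt N+\sum(x_i^+-y_i^-)$. This proves (a). If $N=0$, then $\Delta(M)$ divides $p$, which proves (b).

The projection $M/N\to M/\bar N$ preserves independence and does not raise widths. Conversely, let $x,y\in M$ be nonzero, with $\tau=y-x\in\bar N$. Choose $p\neq0$ with $p\tau\in N$ and $p^+=0$. Write $p=p_0-p_1$, where $p_0^\pm=0$ and $p_1^+<0$. Then $p_0^j\tau\equiv p_1^j\tau$ mod $N$, so
\[
p_0^jy\equiv p_0^jx+p_1^j\tau\mod N.
\]
For large $j$ this shows that the class of $p_0^jy$ in $M/N$ has width at most $x^+-y^-$. Multiplying classes by nonzero elements of $\Lambda$ preserves independence, and (c) follows.
\end{proof}

\subsection{Successive minima}

First let $k=0$. Then $E=M/N$ is a finite dimensional vector space with two filtrations $E_{\le a}$ and $E_{\ge b}$, the images of $M\cap\{x^+\le a\}$ and $M\cap\{x^-\ge b\}$. Two finite filtrations have a common adapted basis; let its $j$-th vector have levels $a_j$ and $b_j$. The classes of width at most $\ell$ span the same space as the basis vectors with $a_j-b_j\le\ell$. So the $\lambda_j(E)$ are the numbers $a_j-b_j$, and
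\begin{equation}\label{E:int}
\begin{aligned}
\int_\R\dim(E_{\le t+L}\cap E_{\ge t})\,dt&=\sum_j(L-\lambda_j(E))_+,\\
\int_\R\dim E/(E_{\le t+L}+E_{\ge t})\,dt&=\sum_j(\lambda_j(E)-L)_+.
\end{aligned}
\end{equation}
The sums $\sum a_j$ and $\sum b_j$ are determined by the functions $\dim E_{\le a}$ and $\dim E_{\ge b}$, which are additive. Therefore
\begin{equation}\label{E:add}
\w(M/N)=\w(M)-\w(N)\qquad(k=0).
\end{equation}

Now let $k$ be arbitrary. Let $C[n]$ be the $\kappa$-span of the $\gamma e_i$ with $\gamma\in F_n$. We regard it as a gauged module with $k=0$. A submodule $M$ of rank $\rho$ projects injectively to some $\rho$ coordinates, so
\begin{equation}\label{E:dim}
\dim(M\cap C[n])\le\rho\,v_n.
\end{equation}

We say that $\kappa$-subspaces $M_n\subset M$ \emph{approximate} $M$ if two conditions hold. First, $M_n\subset C[n+c]$ for a constant $c$. Second, for each $x\in M$ there is $c(x)$ such that $F_{n-c(x)}x\subset M_n$ for all $n$. By \eqref{E:dim} and by translating $\rho$ independent elements, we then have $\dim M_n=\rho v_n+O(v_n/n)$.

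Let $W$ be the \emph{size} of the gauge, that is, the largest absolute value of the $e_i^\pm$ and of $\xi$ on the standard generators. In this subsection the implied constants do not depend on the gauge.

Suppose $N_n\subset M_n$ approximate $N\subset M$. Put $E=M/N$ and $E_n=M_n/N_n$, and let $q=\rank E$. Let $\lambda_i^{(n)}$ be the least $\ell$ for which $i$ classes of width at most $\ell$ in $E_n$ have independent images in $E$. Using a fixed independent family, we find $n_0$, independent of the gauge, with
\[
\lambda_i(E)\le\lambda_i^{(n)}\le O(W)\qquad(n\ge n_0,\ 1\le i\le q).
\]

\begin{lemma}\label{L:count}
\textup{(a)} The measures $v_n^{-1}\sum_j\delta_{\lambda_j(E_n)}$ converge to $\sum_i\delta_{\lambda_i(E)}$ against bounded continuous functions.

\textup{(b)} If $N$ is saturated and $N_n=N\cap M_n$, then $\lambda_j(E_n)\ge-O(W)$ and
\[
\w(E_n)\ge v_n\sum_i\lambda_i^{(n)}-O(Wv_n/n).
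\]
\end{lemma}

\begin{proof}
Put $\nu_n(\ell)=\sharp\{j\mid\lambda_j(E_n)\le\ell\}$. Let $U\subset M_n$ be the preimage of the span of the classes of width at most $\ell$. Together with $N$ it generates a submodule of rank $\rank N+\sharp\{i\mid\lambda_i^{(n)}\le\ell\}$. Apply \eqref{E:dim} to this submodule and subtract $\dim N_n$. Uniformly in $\ell$, this gives
\begin{equation}\label{E:up}
\nu_n(\ell)\le\sharp\{i\mid\lambda_i^{(n)}\le\ell\}\,v_n+O(v_n/n).
\end{equation}

Conversely, let $\lambda_i(E)<\ell$. Choose $i$ independent classes, each with representatives $x,y$ such that $x^+-y^-<\ell$. For a suitable $c$ and all $\gamma\in F_{n-c}$ we have $\gamma x,\gamma y\in M_n$ and $\gamma(x-y)\in N_n$. Hence $\nu_n(\ell)\ge i\,v_{n-c}$. Since also $\dim E_n=qv_n+O(v_n/n)$, part (a) follows.

In (b), $E_n$ embeds in the torsion free module $E$. So $\lambda_j(E_n)\ge\lambda_1(E)$, and $\lambda_1(E)\ge-O(W)$ by Lemma~\ref{L:Had}(a). Choose $R=O(W)$ with $\lambda_1(E)\ge-R$ and $\lambda_q^{(n)}\le R$. Then
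\[
\w(E_n)\ge\sum_j\min(\lambda_j(E_n),R)=R\dim E_n-\int_{-R}^R\nu_n(\ell)\,d\ell,
\]
and \eqref{E:up} gives the assertion.
\end{proof}

\begin{theorem}\label{T:Mink}
Let $N\subset M\subset C$ be saturated submodules. Then
\[
\sum_i\lambda_i(M/N)=\hgt M-\hgt N.
\]
Moreover, let $C_n$ be spanned by vectors $\gamma e_i$, with $C[n]\subset C_n\subset C[n+c]$. For $M_n=M\cap C_n$, $N_n=N\cap C_n$ and $n\ge n_0$ one has
\[
\w(M_n/N_n)=v_n(\hgt M-\hgt N)+O(Wv_n/n),\qquad\lambda_i^{(n)}\le\lambda_i(M/N)+O(W/n).
\]
\end{theorem}

\begin{proof}
Let $E$ run through $N$, $M/N$ and $C/M$. Write $\hgt E$ for $\hgt N$, $\hgt M-\hgt N$ and $\hgt C-\hgt M$ respectively. By Lemmas~\ref{L:count}(b) and~\ref{L:Had}(a),
\begin{equation}\label{E:chain}
\frac{\w(E_n)}{v_n}+O(W/n)\ \ge\ \sum_i\lambda_i^{(n)}\ \ge\ \sum_i\lambda_i(E)\ \ge\ \hgt E.
\end{equation}
The three right hand sides add up to $\hgt C$. By \eqref{E:add} the three numbers $\w(E_n)$ add up to $\w(C_n)$. Since $\|\gamma e_i\|=\|e_i\|$, we have $\w(C_n)=v_n\hgt C+O(Wv_n/n)$. So every inequality in \eqref{E:chain} is an equality up to $O(W/n)$. The last one does not involve $n$, hence it is an equality. Finally, each difference $\lambda_i^{(n)}-\lambda_i(E)$ is nonnegative, so each is $O(W/n)$.
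\end{proof}

In particular, linear algebra in a box of size $n$ determines the successive minima to within $O(1/n)$. A way of computing such numbers for dense periods is asked for in \cite{Us23}.

\begin{corollary}\label{C:Hol}
Let $M$ be saturated and $N\subset M$. Suppose two gauges have size at most $W$ and their difference has size at most $\delta\le2W$. Then their numbers $\lambda_i(M/N)$ differ by $O(\sqrt{W\delta})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:Had}(c) we may assume that $N$ is saturated. Take $C_n=C[n]$. The number $\lambda_i^{(n)}$ is realized by representatives in $C[n]$. For $x\in C[n]$, changing the gauge moves $x^\pm$ by at most $(kn+1)\delta$. So $\lambda_i$ increases by at most $O(W/n+n\delta)$. Take $n=n_0+\lceil\sqrt{W/\delta}\rceil$, and then exchange the two gauges.
\end{proof}

\subsection{Singular values}

Extend $x\mapsto x^+$ to $\K C$ by $(x/p)^+=x^+-p^+$. An independent family $(y_i)$ is \emph{orthogonal} if $(\sum p_iy_i)^+=\max(p_iy_i)^+$ for all $p_i\in\K$. Part (a) below is the singular value decomposition of \cite{UZ16}; we include its short proof.

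\begin{proposition}\label{P:SVD}
Let $\partial\colon C'\to C$ be gauged, of rank $\rho$, with kernel $Z'$ and image $B$.
\begin{enumerate}[\upshape(a)]
\item There is an orthogonal basis $(y_i)$ of $\K C'$, contained in $C'$, such that $\partial y_i=0$ for $i>\rho$, the family $(\partial y_i)_{i\le\rho}$ is orthogonal, and $\mu_i^+(\partial)=y_i^+-(\partial y_i)^+$ for $i\le\rho$.
\item View $\bigwedge^j\partial$ as an element of $(\bigwedge^jC')^*\otimes\bigwedge^jC$. For $j\le\rho$,
\[
\textstyle(\bigwedge^j\partial)^\pm=\mp(\mu^\pm_{\rho-j+1}+\dots+\mu^\pm_\rho).
\]
\item $\sum_j(\mu_j^++\mu_j^-)=\hgt C'-\hgt Z'-\hgt B-\|\Delta(B)\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a matrix entry $a_{st}$ of $\partial$ which maximizes $a_{st}^++e_s^+-e_t'^+$, and clear its row and column over $\K$. By maximality, the elementary operations used and their inverses do not raise $x^+$. So they are isometries, and so are their exterior powers. Repeating this step gives orthogonal bases in which $\partial$ is diagonal. Clear denominators, and order $y_1,\dots,y_\rho$ so that $\delta_i=y_i^+-(\partial y_i)^+$ is nonincreasing.

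By orthogonality, the span of $\partial y_1,\dots,\partial y_j$ has depth at least $\delta_j$. Any $V\subset B$ of rank $j$ meets the span of $\partial y_j,\dots,\partial y_\rho$ nontrivially, so it has depth at most $\delta_j$. This proves (a).

The number $(\bigwedge^j\partial)^+$ is the largest amount by which $\bigwedge^j\partial$ raises $x^+$. It is unchanged by isometries and can be read off the diagonal form. This proves (b).

The tensor $\bigwedge^\rho\partial$ has rank one, and the greatest common divisor of its coefficients is $\Delta(B)$. So it equals $\Delta(B)\,u_{Z'^\perp}\otimes u_B$, up to a unit. Take widths, and use (b) and \eqref{E:perp}, to obtain (c).
\end{proof}

\section{Proof of the main results except Theorem~\ref{T:PD}}\label{S:pf}

\subsection{Simplicial models}\label{SS:mod}

For simplicial $f$ let $C(f)$ be the simplicial chain complex of $\tX$, gauged by the maximum and minimum of $f$ on each simplex. A sublevel or superlevel set of $f$ deformation retracts to the union of the simplices which it contains. By Lemma~\ref{L:eq}(b), the inclusion $C(f)\to S(f)$ is a $0$-equivalence.

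If $|f-g|\le\varepsilon$, the identity $S(f)\to S(g)$ is an $\varepsilon$-equivalence. This proves Theorem~\ref{T:stab}(1).

Let $Q=[0,1]^\infty$ be the Hilbert cube. By the theorems of Edwards and Chapman \cite{Ch76}, for every compact ANR $X$ there is a finite polyhedron $P$ with $X\times Q\cong P\times Q$. Pulling a lift back along a projection with fiber a cube is a $0$-equivalence, by Lemma~\ref{L:eq}(b). On $\tilde P\times Q$, a lift is uniformly close to the lift obtained by setting all but the first $m$ coordinates of $Q$ equal to zero, if $m$ is large. The latter is pulled back from $\tilde P\times[0,1]^m$. There it is uniformly close to a simplicial lift on a fine triangulation.

Thus, for every $\varepsilon>0$, the complex $S(f)$ is joined to a finite complex $C(g)$ by equivalences whose constants add up to at most $\varepsilon$. We call $g$ an \emph{$\varepsilon$-model} of $f$. The construction is linear in $f$, and finitely many lifts can be treated on the same complex.

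\begin{proof}[Proof of Theorem~\ref{T:inv}]
The invariants of a model are finite, by Lemma~\ref{L:Had} and Proposition~\ref{P:SVD}, and only finitely many of its $\mu^\pm_{r,j}$ are nonzero. Lemma~\ref{L:eq} now gives part 1.

A class which is not torsion has width at least $\lambda_{r,1}>-\infty$. If $\xi$ is injective, a torsion class $h$ satisfies $(1-p)h=0$ for some $p$ with $p^+<0$. Then $h=p^jh$ for all $j$, so $\|h\|=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}, parts 2 and 3]
The gauge of $C(f)$ is a Lipschitz function of the simplicial lift $f$, of size $O(|f|)$. The estimate for $\lambda_{r,i}$ is therefore Corollary~\ref{C:Hol}. By Proposition~\ref{P:SVD}(b), each $\mu^\pm_{r,j}$ is a piecewise linear function of the gauge. This proves part 3.

For part 2, use a partition of unity to choose a continuous $\theta\colon\tX\to\R^k$ with $\theta(\gamma x)=\theta(x)+\gamma$. Choose $\varepsilon$-models of $f$ and of the components of $\theta$ on one complex. They give $(k+1)\varepsilon$-models of $f+\eta\circ\theta$ for all linear forms $\eta$ with coefficients at most $1$ in absolute value. By part 3 and Lemma~\ref{L:eq}, the invariants of $f+\eta\circ\theta$ are uniform limits of continuous functions of $\eta$, hence continuous.

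Now let lifts $g_m$, with homomorphisms $\xi_m$, converge to $f$ in the compact open topology. Then $\xi_m\to\xi$. The function $g_m-f-(\xi_m-\xi)\circ\theta$ is $\Gamma$-invariant, so it tends to zero uniformly. Part 1 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lim}}

Suppose first that $f$ is simplicial. Write $\partial\colon C'\to C$ for the boundary map of $C(f)$ from degree $r+1$ to degree $r$. Let $Z'$ be its kernel, $B$ its image and $\rho$ its rank. Let $Z\subset C$ be the cycles, and put $H=Z/B$. A subscript $n$ denotes the corresponding object for $Y_n$.

Choose the basis simplices in $Y_0$. Then $C_n$ and $C_n'$ are as in Theorem~\ref{T:Mink}. We have $Z_n=Z\cap C_n$ and $Z_n'=Z'\cap C'_n$, and $B_n=\partial C_n'$ approximates $B$.

\emph{Step 1: the number of mixed bar codes.} Fix $\ell$ and take $(y_i)$ from Proposition~\ref{P:SVD}. Choose $c$ so that $F_{n-c}y_i\subset C'_n$ for all $i$. Let $U$ be the $\kappa$-span of these translates for those $i\le\rho$ with $\mu_i^+(\partial)\le\ell$. Let $U'$ be the span of the translates of all the other $y_i$. By orthogonality,
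\[
y^+-(\partial y)^+\le\ell\quad\text{on }U\setminus0,\qquad y^+-(\partial y)^+>\ell\quad\text{on }U'\setminus0.
\]
The same proposition, applied to $\partial_n$, gives $C_n'=U_n\oplus U_n'$ with the same two properties. Hence $U\cap U_n'=U'\cap U_n=0$, and
\[
\dim U\le\dim U_n\le\dim C_n'-\dim U'=\dim U+o(v_n).
\]
Here $\dim U_n=\sharp\{j\le\rank\partial_n\mid\mu_j^+(\partial_n)\le\ell\}$, and $\rank\partial_n=\rho v_n+o(v_n)$. It follows, for either sign, that
\begin{equation}\label{E:weak}
\frac1{v_n}\sum_{j\le\rank\partial_n}\delta_{\mu_j^\pm(\partial_n)}\longrightarrow\sum_{j\le\rho}\delta_{\mu_j^\pm(\partial)}
\end{equation}
against bounded continuous functions.

\emph{Step 2: their total length.} Proposition~\ref{P:SVD}(c) and Theorem~\ref{T:Mink}, both for $k=0$, give
\[
\sum_j\bigl(\mu_j^+(\partial_n)+\mu_j^-(\partial_n)\bigr)=\w(C_n'/Z_n')-\w(B_n).
\]
By Theorem~\ref{T:Mink}, $\w(C_n'/Z_n')/v_n\to\hgt C'-\hgt Z'$. By Lemmas~\ref{L:count}(b) and~\ref{L:Had}(b),
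\[
\liminf\w(B_n)/v_n\ge\hgt B+\|\Delta_r\|.
\]
Comparing with Proposition~\ref{P:SVD}(c) for $\partial$, we obtain
\[
\limsup\frac1{v_n}\sum_j\bigl(\mu_j^+(\partial_n)+\mu_j^-(\partial_n)\bigr)\le\sum_j\bigl(\mu_j^+(\partial)+\mu_j^-(\partial)\bigr).
\]
All terms are nonnegative, so \eqref{E:weak} gives the opposite inequality for the lower limit, for each sign separately. This proves \eqref{E:L3} for $L=0$, and it forces
\begin{equation}\label{E:B}
\w(B_n)/v_n\longrightarrow\hgt B+\|\Delta_r\|.
\end{equation}
Since $(\mu-L)_+=\mu-\min(\mu,L)$, formula \eqref{E:L3} for $L>0$ follows from \eqref{E:weak}.

\emph{Step 3: open bar codes.} By Theorem~\ref{T:Mink}, $\w(Z_n)/v_n\to\hgt Z=\w(Z)$. The numbers $\lambda_j(Z_n)$ are uniformly bounded below, and $(\lambda-L)_+-\lambda$ is bounded on any half line $[-R,\infty)$. So Lemma~\ref{L:count}(a) gives
\[
\frac1{v_n}\sum_j(\lambda_j(Z_n)-L)_+\longrightarrow\sum_i(\lambda_i(Z)-L)_+.
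\]
The limit vanishes for all large $L$. By the second formula in \eqref{E:int}, the left side does not increase when $Z_n$ is replaced by its quotient $H_n$. Thus the contribution of $(\lambda-L_0)_+$ to \eqref{E:L1} tends to zero for large $L_0$. The function $(\lambda-L)_+-(\lambda-L_0)_+$ is bounded and continuous, so Lemma~\ref{L:count}(a) for $H_n$ proves \eqref{E:L1}.

\emph{Step 4: closed bar codes.} Lemma~\ref{L:Had}(c) and Theorem~\ref{T:Mink} give $\w(H)=\hgt Z-\hgt B$. By \eqref{E:add} and \eqref{E:B},
\[
\frac{\w(H_n)}{v_n}=\frac{\w(Z_n)-\w(B_n)}{v_n}\longrightarrow\w(H)-\|\Delta_r\|.
\]
Also $\dim H_n/v_n\to N_r$. Now \eqref{E:L2} follows from \eqref{E:L1} and the identity $(L-\lambda)_+=(\lambda-L)_++L-\lambda$.

\emph{Step 5: continuous lifts.} Choose a lift $g$, simplicial on a subdivision, with $|f-g|\le\varepsilon$. Apply Theorem~\ref{T:stab}(1) to $\tX$ and to each $Y_n$. Every sum in \eqref{E:L1}--\eqref{E:L3} for $f$ then lies between the sums for $g$ at $L-2\varepsilon$ and at $L+2\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. \qed

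\subsection{Proof of Theorem~\ref{T:lev}}

Put $E=H_r(Y_n)$ and $E'=H_{r+1}(Y_n)$. The Mayer--Vietoris sequence of $\{f_n\le t+\ell\}$ and $\{f_n\ge t\}$ gives
\begin{align*}
b_n(t)={}&\dim(E_{\le t+\ell}\cap E_{\ge t})+\dim E'/(E'_{\le t+\ell}+E'_{\ge t})\\
&+\dim\ker\bigl(H_r\{f_n\le t+\ell\}\to E\bigr)+\dim\ker\bigl(H_r\{f_n\ge t\}\to E\bigr).
\end{align*}
The first two terms are integrated in \eqref{E:int}. In the basis of Proposition~\ref{P:SVD}, the third term counts the $i\le\rank\partial_n$ with $(\partial y_i)^+\le t+\ell<y_i^+$. So its integral is $\sum_j\mu^+_{r,j}(f_n)$, and likewise for the fourth. Part 1 now follows from Theorem~\ref{T:lim}.

Suppose $\xi(\Gamma)$ is dense. Then $\xi$ is nonzero on at least two standard generators. For a bounded interval $J$, the number of $\gamma$ with $\xi(\gamma)\in J$ is therefore $O(n^{k-1})$ in $F_n$, and $O(n^{k-2})$ in any shell $F_{n+c}\setminus F_{n-c}$. For a sufficiently long $J$ centered at $0$, the first number is at least a positive multiple of $n^{k-1}$.

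Hence the measures $n^{1-k}\sum_{\gamma\in F_n}\delta_{\xi(\gamma)}$ are locally bounded, and all their limit points are nonzero and invariant under $\xi(\Gamma)$. Such a measure is a positive multiple of Lebesgue measure. So $m_n$ is comparable to $n^{k-1}$, and
\begin{equation}\label{E:Weyl}
\frac1{m_n}\sum_{\gamma\in F_n}\phi(\xi(\gamma))\longrightarrow\int_\R\phi
\end{equation}
for every step function $\phi$ with compact support.

Fix $j$. Choose $s=2j+c$, with $c\geq1$ independent of $j$, so that the translates of $Y_j$ by $s\Gamma$ are disjoint. For a coset $\Theta$ of $s\Gamma$, let $Y^\Theta\subset Y_n$ be the union of the $\gamma Y_j$ with $\gamma\in\Theta\cap F_{n-j}$. The set $f_n^{-1}[t,t+\ell]$ is a polyhedral complex with at most three cells for each simplex which meets it. Adding a cell changes a Betti number by at most one. Therefore
\[
\Bigl|\,b_n(t)-\sum_{\gamma\in\Theta\cap F_{n-j}}b_j(t-\xi(\gamma))\Bigr|
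\]
is at most three times the number of simplices of $Y_n$ which meet $f^{-1}[t,t+\ell]$ and are not in $Y^\Theta$.

We average over the $s^k$ cosets. A simplex of $Y_{n-2j}$ lies in $Y^\Theta$ for a fraction at least $v_j/s^k=1-O(1/j)$ of them. The other simplices of $Y_n$ which meet $f^{-1}[t,t+\ell]$ number $O_j(n^{k-2})$. Hence, as $n\to\infty$,
\[
\frac{b_n(t)}{m_n}=\frac1{s^km_n}\sum_{\gamma\in F_n}b_j(t-\xi(\gamma))+O(1/j)+o(1).
\]
By \eqref{E:Weyl} the first term tends to $s^{-k}\int b_j$. By part 1, this tends to $\beta_r(\ell)$ as $j\to\infty$. \qed

\section{Proof of Theorem~\ref{T:PD}}\label{S:PD}

\subsection{Dual complexes}

\begin{proposition}\label{P:dual}
Let $C$ be a gauged complex of finite rank, and let $q$ be the rank of $H_r(C)$. Then
\[
\lambda_i(H_r(C))=-\lambda_{q+1-i}(H^r(C^*)).
\]
A gauged map and its transpose have the same numbers $\mu^\pm_j$.
\end{proposition}

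\begin{proof}
The second statement follows from Proposition~\ref{P:SVD}(b), since a map and its transpose are the same tensor.

By Lemma~\ref{L:Had}(c) we may replace homology by $E=Z/\bar B$ and cohomology by $E^*=B^\perp/Z^\perp$. The pairing $E\times E^*\to\Lambda$ is nondegenerate over $\K$. Suppose $\langle h,h'\rangle\ne0$, where $x,y$ represent $h$ and $x',y'$ represent $h'$. By \eqref{E:sub},
\[
0\le\|\langle h,h'\rangle\|=\langle x,x'\rangle^+-\langle y,y'\rangle^-\le(x^+-y^-)+(x'^+-y'^-).
\]
So $\|h\|+\|h'\|\ge0$. Now $i$ independent classes in $E$ cannot all pair trivially with $q+1-i$ independent classes in $E^*$. Hence
\[
\lambda_i(E)+\lambda_{q+1-i}(E^*)\ge0\qquad(1\le i\le q).
\]
By Theorem~\ref{T:Mink} and \eqref{E:perp}, the sum of these $q$ nonnegative numbers is
\[
(\hgt Z-\hgt B)+(\hgt B^\perp-\hgt Z^\perp)=0.
\]
So all of them vanish.
\end{proof}

\subsection{Manifolds}

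Suppose first that $X$ is a PL manifold. Choose a fine triangulation and a simplicial lift $g$ with $|f-g|\le\varepsilon$, which varies by at most $\varepsilon$ on each simplex. Let $D$ be the chain complex of the dual cells $D(\sigma)$ in $\tX$, gauged by $D(\sigma)^\pm=\sigma^\mp$.

The dual $C(g)^*$ is the complex of finitely supported cochains. In it $\gamma\cdot\sigma^*=(\gamma^{-1}\sigma)^*$ and $(\sigma^*)^\pm=-\sigma^\pm$. A $\kappa$-orientation of $X$ gives the usual isomorphism of complexes $\sigma^*\mapsto\pm D(\sigma)$, from degree $r$ to degree $d-r$. It inverts the action of $\Gamma$, which does not affect ranks, and it turns $x^\pm$ into $-x^\mp$. So it preserves widths and exchanges $\mu^+$ with $\mu^-$. Proposition~\ref{P:dual} gives
\begin{equation}\label{E:D}
\lambda_{r,i}(g)=-\lambda_{d-r,\,N_r+1-i}(D),\qquad\mu^\pm_{r,j}(g)=\mu^\mp_{d-1-r,\,j}(D).
\end{equation}

It remains to compare $D$ with $g$. A simplex of the barycentric subdivision is a flag $\sigma_0\subset\dots\subset\sigma_m$, and the smallest dual cell containing it is $D(\sigma_0)$. Give the simplex the gauge of $D(\sigma_0)$. Then subdivision of dual cells is a $0$-equivalence, by Lemma~\ref{L:eq}(b). This gauge differs by at most $\varepsilon$ from the one defined by $g$, because both consist of values of $g$ on $\sigma_m$. So the invariants of $D$ are within $2\varepsilon$ of those of $g$. Letting $\varepsilon\to0$ in \eqref{E:D} proves the theorem for PL manifolds.

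Now let $X$ be a topological manifold. We use the following result of Kirby and Siebenmann \cite[Essay III, \S4]{KS77}. In a Euclidean space of sufficiently large dimension, $X$ has a normal disc bundle whose total space is a compact PL manifold. Its boundary is a closed orientable PL manifold $X'$, with a bundle projection $\pi\colon X'\to X$ whose fiber is $S^m$. We take $m>d+1$.

This bundle is $\kappa$-orientable, and its Euler class vanishes for dimensional reasons. So there is an $m$-cocycle $u$ on $X'$ which restricts to a generator on every fiber. Pull $u$ back to the covering of $X'$ induced by $\tX$, and consider
\[
S(f\circ\pi)\longrightarrow S(f)\oplus S(f)[m],\qquad x\mapsto\bigl(\pi_*x,\ \pi_*(x\cap u)\bigr),
\]
where $[m]$ raises degrees by $m$. This is a gauged $\Lambda$-linear chain map. By the Leray--Hirsch theorem it is a quasi-isomorphism over every subspace of $\tX$. So it is a $0$-equivalence.

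The bar codes of a direct sum are the union of those of the summands. For $\lambda$ this is clear from \eqref{E:lam}, and for $\mu$ it follows from Proposition~\ref{P:SVD} applied to $\varepsilon$-models. In degrees $r>d$, the lift $f$ has no $\lambda_{r,i}$ and all its $\mu^\pm_{r,j}$ vanish, because open subsets of $\tX$ have no homology there. Hence, for $r\le d$, the invariants of $f\circ\pi$ in degree $r$ are those of $f$ in degree $r$. For $r\ge-1$, its invariants in degree $r+m$ are also those of $f$ in degree $r$. Duality on the $(d+m)$-dimensional PL manifold $X'$ now gives duality on $X$. \qed

\section{Example}\label{S:ex}

We prove Proposition~\ref{P:ex}. Let $X$ be a wedge of three circles, and let $x,y,z$ be the generators of $\Gamma$. Then $\tX$ is the cubic grid, whose edges are the translates of $e_x,e_y,e_z$. Let $f$ be affine on edges and equal to $\xi$ on vertices, with periods $a,b,c\ge0$ on $x,y,z$. It is simplicial once the circles are subdivided.

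The module $H_1(\tX)$ is the module $Z$ of cellular cycles, and it has rank $2$. The width of a cycle is the oscillation of $f$ on it. Write $\lambda_i(a,b,c)$ for the two successive minima. They are symmetric and homogeneous in $a,b,c$. The module $Z^\perp$ is spanned by $(x-1,y-1,z-1)$, which has width $0$. So Theorem~\ref{T:Mink} and \eqref{E:perp} give
\[
\lambda_1+\lambda_2=a+b+c.
\]
Two rules compute these numbers.

\emph{Rule 1. If $a+b\le c$, then $\lambda_1=a+b$.} The square in the directions $x,y$ has width $a+b$. A narrower cycle would contain no $z$-edge. It would then be a $\Lambda$-multiple of this square, and so have width at least $a+b$.

\emph{Rule 2. If $0<a\le b,c$, then $\lambda_i(a,b,c)=a+\lambda_i(a,b-a,c-a)$.} Consider the grid on the same vertices with generators $x$, $y'=y/x$ and $z'=z/x$. Identify the two chain complexes by
\[
e_y=e_{y'}+y'e_x,\qquad e_z=e_{z'}+z'e_x.
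\]
The old chains in $f^{-1}[s,t]$ are spanned by the $x$-edges over $[s,t]$ and the $y'$- and $z'$-edges over $[s,t-a]$. Among these edges, an $x$-edge whose upper end lies above $t-a$ has a free end, so it occurs in no cycle. Hence the old cycles over $[s,t]$ are exactly the new cycles over $[s,t-a]$. The width of every nonzero cycle drops by $a$, which proves the rule.

Rule 2 is the fully subtractive algorithm. It is known to compute percolation and connectedness thresholds for such slabs \cite{Me89,BJJP13}.

\emph{The H\"older exponent.} For an integer $m\ge1$ the two rules give
\[
\lambda_1(1,m,m)=m,\qquad\lambda_1(1,m+\tfrac12,m+\tfrac12)=m+1.
\]
After rescaling,
\[
\lambda_1\Bigl(\frac1m,1,1\Bigr)=1,\qquad\lambda_1\Bigl(\frac2{2m+1},1,1\Bigr)=1+\frac1{2m+1}.
\]
Both arguments tend to $(0,1,1)$, and their distance is $1/(m(2m+1))$. This proves part 1.

\emph{A length which is not attained.} Let $\alpha\in(0,1)$ solve $\alpha+\alpha^2+\alpha^3=1$, and take
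\[
(a,b,c)=(1,\ 1+\alpha,\ 1+\alpha+\alpha^2).
\]
The cubic is irreducible over $\mathbb Q$, so $\xi$ is injective, with image $\Z+\Z\alpha+\Z\alpha^2$. Rule 2 produces $(1,\alpha,\alpha+\alpha^2)$, which is a permutation of $\alpha\cdot(a,b,c)$. Thus $\lambda_i=1+\alpha\lambda_i$, and
\[
\lambda_1=\lambda_2=\frac1{1-\alpha}=\frac{3+2\alpha+\alpha^2}2\notin\xi(\Gamma).
\]
All critical values of $f$, and all widths of nonzero cycles, lie in $\xi(\Gamma)$. This proves part 2. \qed

\medskip
The last example also explains why we count bar codes by ranks. Let $Z(J)$ denote the cycles supported in $f^{-1}(J)$. In \cite{Bu18} the multiplicities are the dimensions of local quotients, which in this example are
\[
Z([s,t])\big/\bigl(Z([s,t))+Z((s,t])\bigr).
\]
We claim that they all vanish.

A nonzero cycle has a unique top vertex. Its coefficients on the three edges ending there form a vector with sum zero. The substitution in Rule 2 moves the top vertex by $x$ and preserves this vector. After $m$ steps, the three squares of the new grid have top vectors which span the plane of vectors with sum zero. Their widths in the original grid are $1+\alpha+\dots+\alpha^{m-1}+O(\alpha^m)$, which tends to $\lambda_1$.

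Let $\zeta$ be a cycle with bottom $s$ and top $t$. Then $t-s>\lambda_1$, since $\lambda_1$ is not attained. For large $m$, some combination $\zeta'\in Z((s,t])$ of translates of these squares has the same top vertex and top vector as $\zeta$. Then $\zeta-\zeta'\in Z([s,t))$, which proves the claim.

Since $N_1=2$, the count asserted in \cite[Theorem 4.1]{Bu18} does not hold with the local definition. The lengths defined by \eqref{E:lam} do have the right count, and by Theorem~\ref{T:lim} they are the ones seen in large boxes.

\end{document}
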